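\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\rp}{{\textstyle\prod^{*}}}

\begin{document}
\title{Cartesian products of arbitrary finite groups\\ as profinite completions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a Cartesian product of finite groups is the profinite completion
of a finitely generated group if and only if it is topologically finitely
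generated and has only finitely many simple quotients of each rank, cyclic ones
included. Nothing is assumed about the structure of the factors. This extends
the theorem of Kassabov and Nikolov on products of simple groups, and contains
the generalization which they proposed.
\end{abstract}

\section{Introduction}

A profinite group is called a \emph{profinite completion} if it is isomorphic
to $\widehat\Gamma$ for some finitely generated residually finite group
$\Gamma$. Topological finite generation does not guarantee this. The standard
obstruction comes from linear representations, and it excludes for instance
$\prod_p \SL_d(\F_p)$; see \cite{survey}, 6.2, and \cite{MS} for recent
examples. In the positive direction there are the branch groups of
Segal~\cite{segal}, and the groups of Pyber~\cite{pyber} with completion
$\widehat{\mathbb Z}\times\prod_n \Alt(n)^{f(n)}$.

Kassabov and Nikolov~\cite{KN} proved that a topologically finitely generated
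product of nonabelian finite \emph{simple} groups is a profinite completion when
the ranks of the factors tend to infinity. They did so by constructing dense
subgroups of a special kind, called frames. Ershov, Jaikin-Zapirain and
Kassabov (\cite{EJK}, Section 9) showed that every finite subset of
$\prod_n\Alt(n)$ lies in a frame. Kionke and Schesler~\cite{KS} found a
simpler source of frames, which also covers certain products of elementary
matrix groups over a ring.

The method of \cite{KN} applies to a product $\prod_n G_n$ of groups which are
not simple if each $G_n$ is generated by a \emph{bounded} number of copies of
$\Alt(n)$. At the end of Section~3 of that paper the following generalization
is proposed. We prove it here.

\begin{theorem}\label{main}
For $n\geq 5$ let $G_n$ be a finite group generated by subgroups isomorphic to
$\Alt(n)$. If $\prod_n G_n$ is topologically finitely generated, then it is a
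profinite completion.
\end{theorem}

In fact we can decide the matter for every product of finite groups. The
criterion uses the following invariant, introduced in \cite{KN} for simple
groups.

\begin{definition}
If $S$ is a finite simple group, possibly abelian, then $l(S)$ is the largest
degree of an alternating group embedding in $S$. For any finite group $G$ put
$$
l(G)=\min\{\,l(S)\mid S \text{ is a simple quotient of } G\,\},
$$
with $l(G)=\infty$ if $G$ is trivial.
\end{definition}

Observe that $G$ is perfect when $l(G)\geq 4$. Our main result is

\begin{theorem}\label{main1}
Let $\G=\prod_{n=1}^\infty G_n$ be a Cartesian product of arbitrary finite
groups. The following are equivalent:

\medskip
(a) $\G$ is a profinite completion.

(b) $\G$ is topologically finitely generated and $l(G_n)\to\infty$.

(c) $\G$ has a frame.
\medskip

\noindent If they hold, then every finite subset of $\G$ lies in a frame. If
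moreover $\G$ is topologically $d$-generated, then it has a frame with at most
$Cd$ generators, where $C$ is an absolute constant.
\end{theorem}

Theorem~\ref{main} follows, because there $l(G_n)\geq n$.

\begin{remark}
A typical new case is the $2$-generated product of arbitrary finite Frattini
covers $G_n\to\Alt(n)$, $n\geq5$. Universal Frattini covers are torsion-free, so
these $G_n$ need not have any nonabelian simple subgroups, and then copies of
$\Alt(n)$ are of no use. A frame for such a product is in particular a dense
finitely generated perfect subgroup. Nikolov (\cite{nikolov}, Conjecture B2) has
conjectured that every finitely generated perfect profinite group has such a
subgroup, and has drawn attention to the case of Frattini covers.
\end{remark}

Kassabov and Nikolov suggested a route to Theorem~\ref{main}. They asked whether
a $d$-generated finite group which is generated by copies of $\Alt(n)$ is
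always generated by $f(d)$ of them. The answer is no:

\begin{example}\label{ex1}
For all $n\geq5$ and $k\geq2$ there is a $6$-generated finite group which is
generated by subgroups isomorphic to $\Alt(n)$, but not by fewer than $k$ of
them.
\end{example}

Condition (b) involves only finite generation and simple quotients, so one may
hope that it suffices for a wider class of profinite groups. It fails to do so
already for central products:

\begin{example}\label{ex2}
There are a $4$-generated product $\G=\prod_n G_n$ of finite groups with
$l(G_n)\to\infty$ and a closed central subgroup $Z$ of $\G$ such that $\G/Z$ is
not a profinite completion.
\end{example}

The bound $Cd$ in Theorem~\ref{main1} has the right order of magnitude, but we
have not determined the best constant.

\begin{question}
Can $Cd$ be replaced by $d+O(1)$ in Theorem~\ref{main1}?
\end{question}

Section~\ref{frames} recalls frames and proves that (a) implies (b). In
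Section~\ref{easy} we deduce the rest of Theorem~\ref{main1} from
Theorem~\ref{seed}. That theorem provides one group without finite quotients
whose finite approximations can be lifted through \emph{all} extensions of finite
groups. It is the main new ingredient and is proved in Section~\ref{hard}. The
two examples are in Section~\ref{examples}. We use the classification of finite
simple groups, in particular the facts that they are $2$-generated and have
soluble outer automorphism groups.

\subsection*{Notation}
\begin{itemize}
\item $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. The derived subgroup of $G$ is $G'$.

\item A group \emph{has no finite images} if all its finite quotients are
trivial. This property passes to quotients, and to any group generated by
subgroups which have it.

\item $\rp G_n=\prod_n G_n\big/\bigoplus_n G_n$ is the reduced product. The
image in $\rp G_n$ of a subgroup $\Gamma\leq\prod_n G_n$ is denoted by
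$\Gamma^*$.
\end{itemize}

\section{Frame subgroups}\label{frames}

Throughout this section $\G=\prod_{n=1}^\infty G_n$ with all $G_n$ finite.

\begin{definition}[\cite{KN}]
A \emph{frame} for $\G$ is a finitely generated subgroup $\Gamma$ which contains
$\bigoplus_n G_n$ and for which the natural map $\widehat\Gamma\to\G$ is an
isomorphism.
\end{definition}

Thus (c) implies (a) in Theorem~\ref{main1}. Let $\Gamma_m$ be the kernel of the
projection of $\Gamma$ to $G_1\times\cdots\times G_m$. For a dense subgroup
$\Gamma$, the map $\widehat\Gamma\to\G$ is an isomorphism precisely when each
homomorphism from $\Gamma$ to a finite group kills some $\Gamma_m$.

The next lemma takes the place of the gluing lemma of \cite{KN}.

\begin{lemma}\label{criterion}
Suppose that all $G_n$ are perfect. Let $\Gamma$ be a dense finitely generated
subgroup of $\G$ such that $\Gamma^*$ has no finite images. Then $\Gamma$ is a
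frame.
\end{lemma}

\textbf{Proof:} Put $K=\Gamma\cap\bigoplus_n G_n$. Since $\Gamma$ projects onto
$G_n$ and $\Gamma/K$ has no finite images, $K$ projects onto $G_n$. Any element
of $\G$ agrees with some element of $\Gamma$ on a given finite set of
coordinates, so $K$ is normal in $\G$. Hence $K\geq[K,G_n]=G_n'=G_n$ for all $n$.

Let $\phi$ be a homomorphism from $\Gamma$ to a finite group. The subgroups
$\phi(G_n)$ are perfect and commute pairwise, so those which are nontrivial are
distinct. Therefore there is an $m$ with $\phi(G_n)=1$ for $n>m$. We have
$\Gamma=G_1\times\cdots\times G_m\times\Gamma_m$, and so
$\Gamma_m/\bigoplus_{n>m}G_n\simeq\Gamma^*$. It follows that
$\phi(\Gamma_m)=1$. $\square$

\medskip

The necessity of (b) is a version of the usual argument with linear groups,
compare \cite{survey}, 6.2.

\begin{proposition}\label{necessary}
If $\G$ is a profinite completion, then $l(G_n)\to\infty$.
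\end{proposition}

\textbf{Proof:} Let $\G=\widehat\Gamma$ with $\Gamma$ finitely generated. We
first show that every linear image of $\Gamma$ is finite. A finitely generated
linear group is virtually residually-$p$ for some prime $p$ (\cite{wehrfritz},
Theorem 4.7), so it embeds in a profinite group $P$ with an open pro-$p$
subgroup. Extend $\Gamma\to P$ to a continuous homomorphism $\phi:\G\to P$. By
continuity $\phi(G_n)$ is a $p$-group for almost all $n$. As $\G$ is
topologically finitely generated, only finitely many $G_n$ have a quotient of
order $p$. So $\phi$ kills almost all $G_n$, and its image is finite.

Now suppose that for $n$ in an infinite set $I$ the group $G_n$ has a simple
quotient $S_n$ with $l(S_n)\leq l$. By the classification, $S_n$ embeds in
$\GL_k(F_n)$ for some field $F_n$, where $k$ depends only on $l$. The resulting
representations $\rho_n:\Gamma\to\GL_k(F_n)$ have pairwise distinct kernels.
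Take their ultraproduct $\rho$ along a nonprincipal ultrafilter on $I$. By the
first paragraph $\ker\rho$ has finite index in $\Gamma$, so it is finitely
generated. It is then contained in $\ker\rho_n$ for infinitely many $n$. This is
absurd, since $\Gamma/\ker\rho$ has finitely many subgroups. $\square$

\section{Reductions}\label{easy}

Everything will be built from the following result, whose proof is postponed to
Section~\ref{hard}.

\begin{theorem}\label{seed}
There exist a finitely generated group $\Lambda$ with no finite images, an
element $\lambda\in\Lambda$, finite groups $A_k$ and involutions $a_k\in A_k$
$(k\in\mathbb N)$ with the following property.

Let $k(n)\to\infty$, and let $\pi_n:E_n\to A_{k(n)}$ be any epimorphisms of
finite groups. Then there is a homomorphism $\Lambda\to\rp E_n$ which sends
$\lambda$ to the class of a sequence $(e_n)_n$ with $\pi_n(e_n)=a_{k(n)}$ for
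all $n$.
\end{theorem}

Call a subgroup of a finite perfect group $G$ \emph{full} if it maps onto $G/M$
for every maximal normal subgroup $M$ of $G$. In Step 1 we use $\Lambda$ to
produce a subgroup of $\G$ which is full in each coordinate. In Step 2 we show
that few conjugates of it generate a dense subgroup.

\subsubsection*{Step 1}

Liebeck and Shalev (\cite{LS}, Theorem 1.1) proved that there is an absolute
constant $c_0$ such that $K^j=S$ whenever $K$ is a nontrivial conjugacy class of
a nonabelian finite simple group $S$ and $j\geq c_0\log|S|/\log|K|$. Put
$c=\lceil 12c_0\rceil$.

\begin{lemma}\label{embed}
Let $a$ be an involution in a finite group $A$. If $S$ is a finite simple group
and $l(S)$ is large enough in terms of $A$, then there is a homomorphism
$f:A\to S$ such that every element of $S$ is a product of $c$ conjugates of
$f(a)$.
\end{lemma}

\textbf{Proof:} It suffices to arrange that $f(a)$ has at least $|S|^{1/12}$
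conjugates. For $m\geq4|A|$ let $A$ act on $m$ points with an even number of
regular orbits, the remaining points being fixed and at most $m/2$ in number.
Then $A\leq\Alt(m)$, and $a$ is a product of $j\geq m/4$ disjoint
transpositions. It has at least $j!/2$ conjugates in $\Alt(m)$. This deals with
$S=\Alt(m)$ for large $m$.

Otherwise $S$ is a classical group of large rank. Let $\F_q$ be the field of its
natural module. Let $m$ be the dimension of this module in the linear case, and
its Witt index in the other cases. Then $|S|\leq q^{(2m+2)^2}$, and there is a
homomorphism $\SL_m(\F_q)\to S$ with central kernel. Embed $A$ in $\SL_m(\F_q)$
by permutation matrices. The space of matrices commuting with $a$ has dimension
equal to the number of orbits of $a$ on ordered pairs of points, which is at
most $5m^2/8$. Since $|\SL_m(\F_q)|\geq q^{m^2-2}$ and the centre has order less
than $q$, the image of $a$ in $S$ has at least $q^{3m^2/8-3}$ conjugates. This is
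enough when $m$ is large. $\square$

\medskip

Choose integers $l_k\geq5$ so that Lemma~\ref{embed} applies to the pair
$(A_k,a_k)$ whenever $l(S)\geq l_k$. Fix $r$ generators of $\Lambda$, one of
which is $\lambda$.

\begin{proposition}\label{st1}
Suppose that $l(G_n)\to\infty$ and $l(G_n)\geq l_1$ for all $n$. Then
$\G=\prod_nG_n$ has a $2cr$-generated subgroup $H$ such that $H^*$ has no finite
images and the projection of $H$ to each $G_n$ is full.
\end{proposition}

\textbf{Proof:} Let $k(n)$ be the largest $k\leq n$ with $l_k\leq l(G_n)$. Then
$k(n)\to\infty$. Let $\bar G_n$ be the quotient of $G_n$ by the intersection of
its maximal normal subgroups $M$. As $G_n$ is perfect, $\bar G_n$ is the direct
product of the groups $G_n/M$. Apply Lemma~\ref{embed} in each of these factors
to get a homomorphism $f_n:A_{k(n)}\to\bar G_n$, and put
$$
E_n=\{(g,a)\in G_n\times A_{k(n)}\mid \bar g=f_n(a)\}.
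$$
The second projection $E_n\to A_{k(n)}$ is onto. Theorem~\ref{seed} and the
first projections give a homomorphism $\Lambda\to\rp E_n\to\rp G_n$. Lift the
images of the $r$ generators to $\G$, choosing for $\lambda$ a lift $y=(y_n)_n$
with $\bar y_n=f_n(a_{k(n)})$ for all $n$. The lifts generate a group $U$ such
that $U^*$ is a quotient of $\Lambda$.

Every simple factor of every $\bar G_n$ is $2$-generated, hence generated by
$2c$ conjugates of the image of $y$. Since $\G$ maps onto $\prod_n\bar G_n$,
there are $g_1,\ldots,g_{2c}\in\G$ which induce the required conjugations in all
these factors at once. Take $H=\langle U^{g_1},\ldots,U^{g_{2c}}\rangle$.
$\square$

\subsubsection*{Step 2}

\begin{proposition}\label{st2}
Let $H$ be a full subgroup of a $d$-generated finite perfect group $G$. Then $G$
is generated by $64(d+4)$ conjugates of $H$.
\end{proposition}

This is a variant of Theorem 1.1 of Nikolov and Segal~\cite{NS}. Their theorem
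could be used instead, at the price of a nonlinear polynomial bound in
Theorem~\ref{main1}. The next two lemmas adapt arguments from Section 2.1 of
\cite{NS}.

In both lemmas $G$ is finite and perfect and $H$ is full. This hypothesis passes
to quotients of $G$. It implies that the normal closure of $H$ is $G$, so $H$ acts
nontrivially wherever $G$ does. Further, if $S$ is a nonabelian simple chief
factor of $G$, then $G$ induces exactly $\Inn(S)$ on it, since
$\Aut(S)/\Inn(S)$ is soluble. Hence $H$ induces all of $\Inn(S)$ too.

\begin{lemma}\label{component}
Let $N$ be a normal subgroup of $G$ which is a central product of quasisimple
groups $S_1,\ldots,S_m$ permuted transitively by $G$. Then some $S_i$ lies in a
subgroup generated by four conjugates of $H$.
\end{lemma}

\textbf{Proof:} Note that $[x,h]\in\langle H,H^x\rangle$ for $h\in H$. If $m=1$,
take a noncentral $s\in S_1$. The elements $[s,h]$, $h\in H$, generate $S_1$
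modulo its centre, and so they generate $S_1$.

If $m\geq2$ we may assume that some $h\in H$ moves $S_1$. Let
$S_1=\langle s,t\rangle$. As $S_1$ and $S_1^h$ commute, we have
$$
[s,h]\,[t,h]\,[st,h]^{-1}=[s,t],
$$
and $[s,h]$, $[t,h]$ act on $S_1$ as $s^{-1}$, $t^{-1}$. Therefore
$\langle H,H^s,H^t,H^{st}\rangle$ contains the normal closure of $[s,t]$ in
$S_1$, which is $S_1$. $\square$

\begin{lemma}\label{fixed}
(i) If $G$ acts transitively on a set $\Omega$ with $|\Omega|>1$, then $H$ has at
most $\frac78|\Omega|$ orbits on $\Omega$.

(ii) If $N$ is a noncentral minimal normal subgroup of $G$, then
$|C_N(H)|\leq|N|^{7/8}$.
\end{lemma}

\textbf{Proof:} (i) We show that $H$ moves at least a quarter of the points.
Passing to blocks and to a quotient of $G$, we may assume that the action is
primitive and faithful. A minimal normal subgroup $N$ is then transitive. If $N$
is abelian, it is regular and noncentral. So $[s,h]\neq1$ for some $s\in N$ and
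$h\in H$, and this element fixes no point. If $N$ is nonabelian, each of its
simple factors is a nontrivial normal subgroup of a transitive group and so fixes
no point; now use Lemma~\ref{component}. In both cases some four conjugates of
$H$ have no common fixed point.

(ii) If $N$ is nonabelian simple, then $C_N(H)=1$. If $N$ is a product of several
nonabelian simple groups, an element of $C_N(H)$ is determined by one coordinate
from each $H$-orbit on the factors, and (i) applies.

If $N$ is abelian, extend scalars. It is enough to prove that
$\dim C_V(H)\leq\frac78\dim V$ for every nontrivial irreducible $G$-module $V$
over an algebraically closed field. For imprimitive $V$ this follows from (i) as
before. So let $V$ be primitive and, without loss of generality, faithful. By
Clifford's theorem normal subgroups of $G$ act homogeneously, and the abelian
ones consist of scalars. Let $R$ be minimal among the noncentral normal subgroups
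of $G$.

If $R$ is perfect, then $R/Z(R)$ is a nonabelian chief factor, so $R$ is as in
Lemma~\ref{component}. By homogeneity $C_V(S_i)=0$ for each $i$. Hence $C_V(H)$
has codimension at least $\frac14\dim V$.

If $R$ is not perfect, then $R'$ and $Z(R)$ consist of scalars. Were $R/Z(R)$
centralized by $H$, we would have $[R,G,G]=1$. Since $G$ is perfect, the three
subgroups lemma would give $[R,G]=1$, which is false. So some $e=[s,h]$ with
$s\in R$, $h\in H$ lies outside $Z(R)$. Then $e$ is conjugate to $\zeta e$ for a
scalar $\zeta\neq1$, whence $\dim C_V(e)\leq\frac12\dim V$. As
$e\in\langle H,H^s\rangle$, again $C_V(H)$ has codimension at least
$\frac14\dim V$. $\square$

\medskip

We need two more facts about a nonabelian finite simple group $S$. First, if
$S\leq Q\leq\Aut(S)$ and $Q/S$ is $2$-generated, then so is $Q$ \cite{DL}. By
Gasch\"utz's lemma, any two cosets of $\Inn(S)$ in $\Aut(S)$ therefore have
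representatives which generate a group containing $\Inn(S)$. Second, $S$ has at
most $|S|^{1/2}$ conjugacy classes (\cite{FG}, Section 9, where the exponent is
$0.41$).

\medskip

\textbf{Proof of Proposition~\ref{st2}:} Put $k=64(d+4)$ and use induction on
$|G|$. Let $N$ be a minimal normal subgroup of $G$. There are conjugates
$H_1,\ldots,H_k$ of $H$ with $G=N\langle H_1,\ldots,H_k\rangle$. If $N$ is central
we are done, because $G$ is perfect. Otherwise choose $x_1,\ldots,x_k\in N$
independently and uniformly at random, and put
$$
X=\langle H_1^{x_1},\ldots,H_k^{x_k}\rangle .
$$
Then $XN=G$. When $N$ is nonabelian, write $N=S_1\times\cdots\times S_m$ with all
$S_j$ isomorphic to a simple group $S$, and put $s=|S|$.

Call a subgroup $Y$ with $YN=G$ \emph{thin} if either $Y\cap N=1$, or $N$ is
nonabelian and $Y\cap N$ is a proper subdirect product of the $S_j$. In the second
case $Y\cap N$ is a direct product of diagonal copies of $S$, one for each part
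of a partition of $\{1,\ldots,m\}$. The parts are permuted transitively by $Y$,
so they have a common size $b\geq2$.

\medskip

\emph{Claim 1. There are at most $|N|^{d+2}$ thin subgroups.}

Fix generators $g_1,\ldots,g_d$ of $G$. A thin subgroup is generated by one
element from each coset $g_jN$, together with two generators of one diagonal
factor of $Y\cap N$ if there is one.

\medskip

\emph{Claim 2. If $Y$ is thin, then $H_i^{x_i}\leq Y$ with probability at most
$|N|^{-1/64}$.}

We may assume that the probability is positive and, after conjugating $H_i$,
that $H_i\leq Y$. Put $D=Y\cap N$. For $x\in N$ we have $H_i^x\leq Y$ if and only
if $x^hD=xD$ for all $h\in H_i$. When $D=1$ the claim follows from
Lemma~\ref{fixed}(ii).

Let $D\neq1$. By Lemma~\ref{fixed}(i) and the orbit counting formula, some
$h\in H_i$ moves at least $m/8$ of the indices $1,\ldots,m$. The coset space $N/D$
is a product of sets of size $s^{b-1}$, one for each part. Consider a cycle of
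$h$ on the parts, of length $t$, and suppose that these parts contain $\mu$
indices moved by $h$. It suffices to show that $h$ fixes a proportion at most
$s^{-\mu/8}$ of the product of the corresponding $t$ sets.

If $t\geq2$, then $\mu=bt$ and the proportion is at most
$s^{-(b-1)(t-1)}\leq s^{-\mu/4}$.

If $t=1$, identify the $b$ factors with $S$ so that the diagonal is
$\{(y,\ldots,y)\}$. Then $h$ permutes the coordinates by some $\sigma$ and applies
one automorphism $\alpha$ to all of them. Let $\sigma$ have $\nu$ cycles,
counting fixed points, so that $b-\nu\geq\mu/2$. The coset of $(y_1,\ldots,y_b)$
is fixed if and only if there is $g\in S$ with
$$
y_j^\alpha=y_{j\sigma}\,g\quad\text{for all } j.
$$
A solution is determined by $g$ and one coordinate from each cycle. If $\sigma$
fixes an index $j$, then $g$ is determined by $y_j$, and the proportion is at most
$s^{\nu-b}\leq s^{-\mu/2}$. Otherwise $\mu=b$ and the proportion is at most
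$s^{1+\nu-b}$. This is enough for $b\geq3$, since then
$b-\nu-1\geq\lceil b/2\rceil-1\geq b/4$.

There remains the case $\mu=b=2$. The cosets are represented by the pairs
$(y,1)$, and the fixed ones correspond to $I=\{y\in S\mid y^\alpha=y^{-1}\}$. If
$y,z\in I$ and $yz=w$, then $w^\alpha=(w^{-1})^y$. So $w$ determines $y$ up to
$|C_S(w)|$ possibilities, and
$$
|I|^2\leq\sum_{w\in S}|C_S(w)|\leq s^{3/2}.
$$
The proportion is thus at most $s^{-1/4}=s^{-\mu/8}$.

\medskip

\emph{Claim 3. With probability at least $|N|^{-1}$, either $X=G$ or $X$ is thin.}

If $N$ is abelian or simple, then $X\cap N$ is always normal in $G$. So let $N$ be
nonabelian with $m\geq2$. It is enough that $N_X(S_1)$ should induce all inner
automorphisms of $S_1$. Indeed, the projection of $X\cap N$ to $S_1$ is then
trivial or onto, and by transitivity all its projections behave alike.

We define a graph on $\{1,\ldots,m\}$, with multiple edges allowed. For each $i$
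choose a base point $u$ in each orbit of $H_i$. For every other point $v$ of that
orbit choose $h\in H_i$ with $S_u^h=S_v$, and draw an edge from $u$ to $v$. Label
it by the isomorphism $S_u\to S_v$ induced by $h^{x_i}\in X$. The label depends
only on the $u$-th and $v$-th coordinates of $x_i$. As the $v$-th coordinate
varies, the label runs through a coset of $\Inn(S_v)$, and no other label changes.

The graph is connected, and by Lemma~\ref{fixed}(i) it has at least
$km/8\geq m+1$ edges. Choose a spanning tree and two further edges. Closing these
two edges up through the tree gives two loops at the vertex $1$, and hence two
automorphisms of $S_1$ induced by elements of $X$. Condition on all coordinates of
the $x_i$ except the two belonging to the chosen edges. The two automorphisms are
then independent and uniformly distributed in two cosets of $\Inn(S_1)$. With
probability at least $s^{-2}\geq|N|^{-1}$ they generate a group containing
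$\Inn(S_1)$.

\medskip

By Claims 1 and 2, $X$ is thin with probability at most
$|N|^{d+2-k/64}=|N|^{-2}$. By Claim 3, $X=G$ for some choice of the $x_i$.
$\square$

\bigskip

\textbf{Proof of Theorem~\ref{main1}:} In view of Section~\ref{frames}, it
remains to assume (b) and construct the frames. Let $\G$ be topologically
$d$-generated. The finitely many factors with $l(G_n)<l_1$ form a $d$-generated
finite direct factor $K$. If $\Gamma$ is a frame for the product of the others,
then $K\times\Gamma$ is a frame for $\G$. So we may assume that $l(G_n)\geq l_1$
for all $n$, and in particular that all $G_n$ are perfect.

Take $H$ from Proposition~\ref{st1} and put $k=64(d+4)$. A simple quotient of
$G_1\times\cdots\times G_m$ factors through one $G_n$, so the projection of $H$ to
this product is full. Consider the tuples $(x_1,\ldots,x_k)\in\G^k$ for which
$$
\Gamma=\langle H^{x_1},\ldots,H^{x_k}\rangle
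$$
projects onto $G_1\times\cdots\times G_m$. They form a closed set, which is
nonempty by Proposition~\ref{st2} and decreases with $m$. By compactness some
tuple makes $\Gamma$ dense. The group $\Gamma^*$ is generated by conjugates of
$H^*$, so it has no finite images. By Lemma~\ref{criterion}, $\Gamma$ is a frame,
and it has at most $128cr(d+4)$ generators.

For the assertion on finite subsets we use Theorem 1.2 of \cite{NS}. It implies
that if $y_1,\ldots,y_t$ is a symmetric generating set of a finite group $G$, then
every element of $G'$ is a product of $f$ expressions
$[g_1,y_1]\cdots[g_t,y_t]$ with $g_i\in G$, where $f$ depends only on $t$.
Applying this in all $G_n$ at once, we see that every element of $\G$ is a product
of conjugates of elements of $\Gamma$. So a finite subset of $\G$ lies in a
subgroup generated by finitely many conjugates of $\Gamma$. This subgroup is a
frame by Lemma~\ref{criterion}. $\square$

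\section{Theorem~\ref{seed}}\label{hard}

The essential case of Theorem~\ref{seed} is that of Frattini covers, whose
kernels are nilpotent. A group assembled from finite $\{2,3\}$-groups can be
lifted through the part of such a kernel which is prime to $6$. A group assembled
from $\{5,7\}$-groups can be lifted through the remaining part. We shall find
$\Lambda$ inside a fibre product of two such groups.

\subsection{Wreath products and amalgams}

Let $p\neq q$ be primes.

\begin{lemma}\label{B}
There is a finite $\{p,q\}$-group $B=B(p,q)$ with commuting elements $a$ and $b$,
of orders $p$ and $q$, such that $B$ is the normal closure of $a$ and $b\in B'$.
\end{lemma}

\textbf{Proof:} Take a finite field of characteristic $q$ with an element $\zeta$
of multiplicative order $p$. Let $U$ be the group of upper unitriangular
$3\times3$ matrices over it, with root elements $x_{ij}(t)$. Put
$a=\mathrm{diag}(1,\zeta,1)$, $B=U\langle a\rangle$ and
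$b=x_{13}(1)=[x_{12}(1),x_{23}(1)]$. The normal closure of $a$ contains
$[x_{12}(t),a]=x_{12}((\zeta-1)t)$ and $[x_{23}(t),a]=x_{23}((\zeta^{-1}-1)t)$ for
all $t$, and these elements generate $U$. $\square$

\medskip

Let $T=\langle t_1\rangle*\langle t_2\rangle$ be the free product of two groups of
order $p$. Let $W=B\wr T$ be the restricted wreath product, where $B=B(p,q)$ is
identified with the coordinate at $1\in T$. Put
$$
t_0=a,\qquad z_0=z=b,\qquad z_i=\prod_{j=0}^{p-1}z^{t_i^j}\quad(i=1,2).
$$
For $i=0,1,2$ the elements $t_i$ and $z_i$ commute and have orders $p$ and $q$. Put
$C_i=\langle t_i,z_i\rangle$.

Now interchange the primes and take three copies $B_0,B_1,B_2$ of $B(q,p)$. Embed
$C_i$ in $B_i$ by sending $z_i$ to its element $a$, which has order $q$, and $t_i$
to its element $b$.

\begin{definition}
The group $L=L(p,q)$ is obtained from $W$ by amalgamating $B_i$ with it along
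$C_i$, for $i=0,1,2$.
\end{definition}

As in Section 4 of \cite{KN}, the purpose of the gluing is that an element which
must die in finite quotients should take the rest of the group with it. Here the
element is supplied by Gruenberg's observation on wreath products
\cite{gruenberg}.

\begin{proposition}\label{L}
The group $L$ is finitely generated, is the normal closure of $z$, and has no
finite images.
\end{proposition}

\textbf{Proof:} Finite generation is clear. The normal closure of $z$ contains
each $z_i$, hence each $B_i$, hence each $t_i$. The elements $t_0,t_1,t_2$ generate
$W$ as a normal subgroup, so this closure is $L$.

In a finite image of $L$ some $t\in T\setminus\{1\}$ becomes trivial. Since
$[B,B^t]=1$, the image of $B$ is abelian. So $z\in B'$ has trivial image, and
therefore so has $L$. $\square$

\medskip

Next we approximate $L$. The derived subgroup of $T$ is free of finite rank and has
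index $p^2$, so $T$ is residually a finite $p$-group. Choose a descending chain of
normal subgroups of $p$-power index in $T$ with trivial intersection. Let $T_k$ be
the corresponding quotients, and put $W_k=B\wr T_k$. These are finite
$\{p,q\}$-groups.

Define maps of sets $\phi_k:W\to W_k$ as follows. Write $w\in W$ as $ft$, where
$t\in T$ and $f:T\to B$ has finite support. If the support of $f$ maps injectively
to $T_k$, transport $f$ to a function $\bar f:T_k\to B$ and put
$\phi_k(w)=\bar f\,\bar t$. Otherwise put $\phi_k(w)=1$. For fixed $v,w\in W$ and
all large $k$ we have $\phi_k(vw)=\phi_k(v)\phi_k(w)$, and $\phi_k(w)\neq1$ if
$w\neq1$. After discarding finitely many $k$, we may assume that every $\phi_k$ is
an injective homomorphism on each $C_i$.

Let $L_k$ be the amalgam defined like $L$, with $W_k$ in place of $W$ and with
$C_i$ embedded in $W_k$ by $\phi_k$. We keep the name $z$ for $\phi_k(z)$. Whenever
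$k(n)\to\infty$, the maps $\phi_{k(n)}$ on $W$ and the inclusions of the $B_i$ agree
on the $C_i$, and so they define a homomorphism
\begin{equation}\label{approx}
L\longrightarrow\rp L_{k(n)} .
\end{equation}
It sends $z$ to the class of the constant sequence $(z)_n$.

\begin{proposition}\label{lift}
Let $E\to A$ be an epimorphism of finite groups whose kernel $K$ is nilpotent of
order prime to $pq$. Then every homomorphism $L_k\to A$ lifts to $E$.
\end{proposition}

\textbf{Proof:} Let $Q\to A$ be a homomorphism from a finite $\{p,q\}$-group. By the
Schur--Zassenhaus theorem, applied to the fibre product $E\times_AQ$, it lifts to
$E$, and any two lifts are conjugate under $K$. So we can lift the given
homomorphism separately on $W_k$ and on each $B_i$. After conjugation by an element
of $K$, the lift on $B_i$ agrees on $C_i$ with the lift on $W_k$. The four maps then
define a homomorphism on $L_k$. $\square$

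\subsection{The construction}

From now on let $L=L(3,2)$ and $M=L(7,5)$, with approximating groups $L_k$ and
$M_k$. Let $z\in L$ and $y\in M$ be the normal generators from Proposition~\ref{L}.
They have orders $2$ and $5$. Identify them with elements of $\Alt(5)$ of the same
orders, and put
$$
D=L*_{\langle z\rangle}\Alt(5)*_{\langle y\rangle}M,\qquad
D_k=L_k*_{\langle z\rangle}\Alt(5)*_{\langle y\rangle}M_k .
$$
Each $D_k$ is the fundamental group of a finite tree of finite groups. So it is
virtually free (\cite{serre}, II.2.6) and hence residually finite.

\begin{definition}
Let $A_k$ be a finite quotient of $D_k$ in which $z$ has nontrivial image, and let
$a_k$ be this image.
\end{definition}

Because $\Alt(5)$ is simple, $D$ is the normal closure of $z$, and also of $y$.
Being finitely generated, $D$ is generated by finitely many conjugates
$L^{g_1},\ldots,L^{g_s}$ of $L$. Let $X$ be the free product of $s$ copies of $L$.
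Let $\xi:X\to D$ be the epimorphism which is $x\mapsto x^{g_j}$ on the $j$-th copy.
In the same way we get an epimorphism $\eta:Y\to D$ from a free product of finitely
many copies of $M$. Both $X$ and $Y$ are finitely generated and have no finite
images.

We combine $X$ and $Y$ by the following lemma, proved in the next subsection.

\begin{lemma}\label{crux}
Let $X$ and $Y$ be finitely generated groups with no finite images. Then every
subdirect product of $X$ and $Y$ contains a finitely generated subdirect product
with no finite images.
\end{lemma}

Apply it to the fibre product $\{(u,v)\in X\times Y\mid\xi(u)=\eta(v)\}$, and let
$\Lambda$ be the subgroup obtained. It maps onto $X$ and hence onto $D$. Choose
$\lambda\in\Lambda$ with image $z$ in $D$.

\medskip

\textbf{Proof of Theorem~\ref{seed}:} Let $k(n)\to\infty$ and let
$\pi_n:E_n\to A_{k(n)}$ be epimorphisms of finite groups. The maps (\ref{approx})
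for $L$ and $M$, together with the diagonal map on $\Alt(5)$, give a homomorphism
$$
\alpha:D\longrightarrow\rp D_{k(n)}\longrightarrow\rp A_{k(n)}
$$
which sends $z$ to the class of $(a_{k(n)})_n$.

Replace $E_n$ by a minimal subgroup which still maps onto $A_{k(n)}$. Then
$\ker\pi_n$ lies in the Frattini subgroup of $E_n$, so it is nilpotent. Write
$\ker\pi_n=P_n\times Q_n$, where $P_n$ is a $\{2,3\}$-group and $Q_n$ has order
prime to $6$. Both are normal in $E_n$, and
\begin{equation}\label{fibre}
E_n\simeq(E_n/P_n)\times_{A_{k(n)}}(E_n/Q_n).
\end{equation}

By Proposition~\ref{lift} the maps $L_{k(n)}\to A_{k(n)}$ lift to $E_n/P_n$. Hence
the restriction of $\alpha$ to $L$ lifts to $\rp(E_n/P_n)$. Conjugating this lift by
preimages of $\alpha(g_1),\ldots,\alpha(g_s)$, we obtain a homomorphism
$$
\tilde\xi:X\to\rp(E_n/P_n)
$$
which lifts $\alpha\circ\xi$. The order of $P_n$ is prime to $35$, so the same
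argument lifts $\alpha\circ\eta$ to a homomorphism
$$
\tilde\eta:Y\to\rp(E_n/Q_n).
$$

If $(u,v)\in\Lambda$, then $\tilde\xi(u)$ and $\tilde\eta(v)$ have the same image in
$\rp A_{k(n)}$. By (\ref{fibre}) they come from a unique element of $\rp E_n$. This
defines a homomorphism $\Lambda\to\rp E_n$. The image of $\lambda$ lies over
$\alpha(z)$, so it is represented by a sequence with $\pi_n(e_n)=a_{k(n)}$ for almost
all $n$. Changing finitely many terms makes this hold for all $n$. $\square$

\subsection{Proof of Lemma~\ref{crux}}

Let $Z\leq X\times Y$ be subdirect. We may assume that $Z$ is finitely generated, say
by $z_1,\ldots,z_r$, and we shall show that $Z'$ has the required properties. (For
soluble quotients of subdirect products of perfect groups in general see
\cite{KMR}.) We regard $X$ and $Y$ as subgroups of $X\times Y$.

The groups $X$ and $Y$ are perfect, since they are finitely generated and have no
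finite images. Hence $Z'$ is subdirect, and it contains a finitely generated
subdirect subgroup $Z_0$. As $Z_0$ projects onto $Y$, we can write $z_i=u_iv_i$ with
$u_i\in Z_0$ and $v_i\in Z\cap X$. Let $N$ be the normal closure of $v_1,\ldots,v_r$
in $X$. As $Z_0$ projects onto $X$, every conjugation by an element of $X$ is induced
on $X$ by an element of $Z_0$. Therefore $N$ is a normal subgroup of $Z$, and
$Z=Z_0N$.

Put $K=[N,X]=[N,Z]$. Then $N/K$ is central in $Z/K$, so $Z'=Z_0'K$. Since
$Z_0\leq Z'$, we get
$$
Z'=Z_0'K=Z_0K .
$$
Now $K$ is the normal closure in $X$ of the commutators $[v_i,x_j]$, where the $x_j$
form a finite generating set of $X$. So $Z'$ is generated by $Z_0$ and these finitely
many commutators.

By the three subgroups lemma $K=[N,X']\leq[K,X]=[K,Z_0]\leq Z''$. Also
$Z_0'\leq Z''$. Hence $Z'$ is perfect.

If $Z'$ had a nontrivial finite quotient, it would therefore map onto a nonabelian
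finite simple group $S$. The normal subgroups $Z'\cap X$ and $Z'\cap Y$ commute, so
one of them has trivial image in $S$. Then $S$ is a quotient of $Y$ or of $X$, a
contradiction. $\square$

\section{Examples \ref{ex1} and \ref{ex2}}\label{examples}

\subsection{Generation by copies of $\Alt(n)$}

Put $S_i=\Alt(n+i)$ for $1\leq i\leq k$. For $i<j$ let $R_{ij}$ be the kernel of
$S_i*S_j\to S_i\times S_j$, and let $R_{ij}^2$ be the subgroup generated by its
squares. Define finite groups
$$
E_{ij}=(S_i*S_j)/R_{ij}^2,\qquad M_{ij}=R_{ij}/R_{ij}^2 .
$$
Embed each $S_i$ in the direct product of all the groups $E$, by the natural map in
the factors which have $i$ as an index and trivially in the others. Let $G$ be the
subgroup generated by $S_1,\ldots,S_k$. Clearly $G$ is generated by copies of
$\Alt(n)$. The commutators $[s,t]$ with $s\in S_i$, $t\in S_j$ generate $M_{ij}$. So
$G$ contains the abelian group $M=\prod_{i<j}M_{ij}$, and
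$G/M\simeq S_1\times\cdots\times S_k$.

We check that $G$ is $6$-generated. The identity $[su,t]=[s,t]^u[u,t]$ shows that
$s\mapsto[s,t]$ is a homomorphism from $S_i$ to $M_{ij}/[M_{ij},S_i]$. It is trivial
because $S_i$ is perfect. So $[M_{ij},S_i]=M_{ij}$, and likewise for $S_j$. As a
$G$-module, $M_{ij}$ is generated by the four commutators between a generating pair
of $S_i$ and one of $S_j$. Hence some $4$-generated submodule $V$ of $M$ projects
onto every $M_{ij}$. Then $V\geq[V,S_i,S_j]=M_{ij}$, so $V=M$. Finally $G/M$ is
$2$-generated, being a product of pairwise nonisomorphic simple groups.

Suppose that $e\in E_{ij}$ maps to $(x,y)\in S_i\times S_j$, where $x$ and $y$ are both
involutions. The preimage $P$ of $\langle(x,y)\rangle$ in $S_i*S_j$ meets all
conjugates of the free factors trivially, so it is free. Thus
$P\to P/R_{ij}=\mathbb Z/2$ lifts to a homomorphism $P\to\mathbb Z/4$. This lift kills
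$R_{ij}^2$ and sends $e$ to a generator. Therefore $e^2\neq1$.

It follows that a subgroup of $G$ isomorphic to $\Alt(n)$ has nontrivial image in at
most one $S_i$. So at least $k$ such subgroups are needed to generate $G$. $\square$

\subsection{A central product}

For $m\geq3$ let $G_m$ be the group of matrices over $\F_2$, in $m\times m$ blocks, of
the form
$$
\begin{pmatrix}1&u&w\\0&g&v\\0&0&1\end{pmatrix},\qquad g\in\SL_m(\F_2).
$$
Write $x_{12}(u)$, $x_{23}(v)$, $x_{13}(w)$ for its elementary block matrices. We have
$$
x_{12}(u)^g=x_{12}(ug),\quad x_{23}(v)^g=x_{23}(g^{-1}v),\quad
[x_{12}(u),x_{23}(v)]=x_{13}(uv),
$$
and $\SL_m(\F_2)$ spans the matrix ring. So $G_m$ is perfect, and it is generated by
$\SL_m(\F_2)$, $x_{12}(1)$ and $x_{23}(1)$. Its only simple quotient is $\SL_m(\F_2)$,
whence $l(G_m)\geq m$. Distinct $G_m$ have no simple quotient in common, so
$\G=\prod_{m\geq3}G_m$ is topologically $4$-generated. The elements $x_{13}(w)$ form an
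elementary abelian central subgroup $Z_m$ of $G_m$, and
$$
|Z_m|=2^{m^2},\qquad|G_m|<|Z_m|^4 .
$$

Choose linear maps $\psi_m:\F_2^m\to Z_m$ independently and uniformly at random. For
$v\in\F_2^{\mathbb N}$ let $v|_m$ consist of its first $m$ coordinates, and put
$\psi(v)=(\psi_m(v|_m))_m$. The image $Z$ of $\psi$ is a closed central subgroup of
$\G$. We claim that almost surely $Z$ is infinite, but meets every finitely generated
subgroup of $\G$ in a finite group.

The map $\psi_m$ fails to be injective with probability at most $2^{m-m^2}$, so $Z$ is
almost surely infinite. Next fix $r$, put $J=4r+1$, and fix group words
$w_1,\ldots,w_J$ in $r$ variables. Consider the event that
\begin{equation}\label{event}
w_j(\mathbf x)=\psi_m(v_j)\qquad(j=1,\ldots,J)
\end{equation}
for some $\mathbf x\in G_m^r$ and some linearly independent $v_1,\ldots,v_J\in\F_2^m$.
Its probability is at most
$$
|G_m|^r\cdot2^{Jm}\cdot|Z_m|^{-J}\leq2^{Jm-m^2}.
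$$
There are countably many choices of $r$ and the words. By the Borel--Cantelli lemma,
almost surely each choice gives (\ref{event}) for only finitely many $m$. On the other
hand, suppose that an $r$-generated subgroup has infinite intersection with $Z$. Then
it contains $\psi(v_1),\ldots,\psi(v_J)$ for some linearly independent
$v_j\in\F_2^{\mathbb N}$. The $v_j|_m$ are independent for large $m$, so the words
expressing these elements give (\ref{event}) for all large $m$. This proves the claim.

Fix $Z$ as in the claim. Suppose that $\Gamma$ is a dense finitely generated subgroup
of $\G/Z$ for which $\widehat\Gamma\to\G/Z$ is an isomorphism. Lift its generators to
obtain a finitely generated subgroup $\Delta$ of $\G$. Since $Z$ is central, the closure
of $\Delta$ contains $\G'$, so $\Delta$ is dense. The group $Y=\Delta\cap Z$ is finite and
central, and $\Gamma\simeq\Delta/Y$ is dense in $\G/Y$. The isomorphism therefore factors
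as a composite of epimorphisms
$$
\widehat\Gamma\longrightarrow\G/Y\longrightarrow\G/Z .
$$
This is impossible, because $Y\neq Z$. $\square$

\end{document}
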